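# The order of the isotropic discrepancy in three dimensions, and optimal acceptance–rejection samplers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schmidt proved in 1975 that any $N$ points in the $d$-dimensional unit cube have discrepancy at least $c_dN^{-2/(d+1)}$ with respect to convex sets. We show that this bound is sharp for $d=3$, which settles the order in every dimension $d\ge3$. In the plane we reduce the factor $\log^4N$ in Beck's upper bound to $\log^{4/3}N$. We also give explicit drivers for the deterministic acceptance–rejection sampler that have optimal order for concave densities in every dimension.

## 1. Results

For a set $P$ of $N$ points in $[0,1)^d$, counted with multiplicity, the *isotropic discrepancy* is
$$J(P)=\sup_{A\subset[0,1)^d\text{ convex}}\left|\frac{\#(P\cap A)}N-|A|\right|.$$
Let $J_d(N)=\inf_PJ(P)$. Implied constants depend only on $d$ unless indicated.

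**Previous results.** Schmidt [8] proved $J_d(N)\gtrsim N^{-2/(d+1)}$. Stute [9] showed that for $d\ge3$, independent random points attain this bound up to logarithms. For $d\ge4$ the logarithms are unnecessary; see Kur, Dagan and Rakhlin [6]. For $d=3$ the same chaining argument gives $N^{-1/2}\log N$, and Dudley [5] showed that independent points really do lose a power of $\log N$. Lattice point sets have $J\gtrsim N^{-1/d}$ [7]. In the plane the best bound was Beck's $J_2(N)\lesssim N^{-2/3}\log^4N$ [1]. See [4] for a survey.

**Theorem 1.** $J_3(N)\asymp N^{-1/2}$. Hence $J_d(N)\asymp N^{-2/(d+1)}$ for every $d\ge3$.

**Theorem 2.** $J_2(N)\lesssim N^{-2/3}\log^{4/3}N$ for $N\ge2$.

Isotropic discrepancy governs deterministic acceptance–rejection sampling. Given an unnormalized density $\psi:[0,1]^{d-1}\to[0,1]$ and a *driver* $P$, one accepts $x$ whenever $(x,u)\in P$ and $u\le\psi(x)$. Let $D^*(P,\psi)$ be the star discrepancy of the accepted points with respect to $\psi/\int\psi$, taken to be $1$ if no point is accepted.

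For concave densities, Zhu and Dick [11] proved the upper bound $N^{-1/d}$ for explicit drivers and gave the lower bound $N^{-2/(d+1)}$. They later obtained $N^{-2/3}$ explicitly for $d=2$ and $C^2$ densities of nonvanishing curvature [13]. For regular densities, stratified random drivers give $N^{-1/2-1/(2d)}$ up to a logarithm [12].

**Theorem 3.** Let $d\ge2$ and let $N$ be large.

(a) There is an explicit $N$-point driver with $D^*(P,\psi)\lesssim N^{-2/(d+1)}/\int\psi$ for every concave $\psi$. Every $N$-point driver has $D^*(P,\psi)\gtrsim N^{-2/(d+1)}$ for some concave $\psi\ge1/2$.

(b) There are $N$-point drivers, independent of $\psi$, with $D^*(P,\psi)\lesssim_{\psi,\varepsilon}N^{-2/3+\varepsilon}$ for every $C^\infty$ density and every $\varepsilon>0$.

The constructions in Theorems 1, 2 and 3(b) are probabilistic. We do not determine the exact order of $J_2(N)$.

**Idea of the proof of Theorem 1.** Cut the cube into $M^3$ cells with about $M$ points each. We can afford an average error of $O(1)$ per boundary cell. Chaining for independent points spends this whole allowance at each of about $\log M$ scales.

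A lattice has only polylogarithmic mean absolute error for a half-space of random direction, as Beck and Chen observed in the plane [2]. Large errors occur in rare *resonant* directions. We put a lattice in each cell. Nearby cells get almost the same orientation and independent translations, so they resonate together and their errors cancel. Over longer distances the orientation changes much faster than the normal of a convex surface can change on average, so no convex set can seek out the resonances. The errors at the different scales then form a convergent series.

## 2. From convex sets to tangent planes

Let $d\in\{2,3\}$, let $M$ be a large integer and let $\mathcal U=[0,M)^d$. For a finite set $P\subset\mathcal U$ and an intensity $\mu$, put
$$D(A)=\#(P\cap A)-\mu|A\cap\mathcal U|.$$
A *cell* is one of the $M^d$ half-open unit grid cubes in $\mathcal U$.

For convex $A$ and any direction $e$,
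$$1_A=1_{A+\mathbb R_{\ge0}e}+1_{A-\mathbb R_{\ge0}e}-1_{A+\mathbb Re}.$$
Applying this in each coordinate direction writes $1_A$ as a signed sum of $3^d$ indicators of convex sets, each invariant under adding some closed orthant. Take orthonormal coordinates $(y,z)\in\mathbb R^{d-1}\times\mathbb R$ with the negative $z$-axis along the diagonal of that orthant. Unless the set is empty or the whole space, its boundary is the graph of a concave $\sqrt2$-Lipschitz function. We can approximate this function smoothly from above and below. So it suffices to bound $|D(A_f)|$, where $A_f=\{z\le f(y)\}$ and $f$ lies in
$$\mathcal F=\{f\text{ smooth, concave and }\sqrt2\text{-Lipschitz}:\ |f(0)|\le10M\}.$$
We fix one of the $2^d$ orthants and prove each estimate with probability $1-o(1)$.

By Bronshtein's theorem [3], for $0<h\le M$ there is an $h$-net $\mathcal F_h\subset\mathcal F$ for the supremum norm on $[-10M,10M]^{d-1}$ with
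$$\log\#\mathcal F_h\lesssim(M/h)^{(d-1)/2}.\tag{1}$$

Write $\bar S$ for the *shadow* of a set $S$, its projection to $y$-space. A cell $Q$ with centre $(y_Q,z_Q)$ is *near* $f$ if $|z_Q-f(y_Q)|\le30$. Let $\kappa_Q=\operatorname{diam}\nabla f(\bar Q)$. Let $\lambda_Q^+$ be the affine function tangent to $f$ at $y_Q$, and let $\lambda_Q^-=\lambda_Q^+-\kappa_Q$. Then $\lambda_Q^-\le f\le\lambda_Q^+$ on $\bar Q$. With $D_Q(\lambda)=D(Q\cap\{z\le\lambda(y)\})$, monotonicity of point counts gives
$$\pm D(A_f)\le\pm\sum_QD_Q(\lambda_Q^\pm)+O\Big(\mu\sum_{Q\text{ near}}\kappa_Q\Big).\tag{2}$$

We will use Chernoff's inequality in the following form. For independent variables $U_j\in[0,\tau]$,
$$\mathbb P\Big(\sum U_j>2\sum\mathbb EU_j+\tau t\Big)\le e^{-t}.\tag{3}$$

## 3. Two lemmas on lattices

In Sections 3 and 4, $d=3$ and $\mu=M$. Let $\Lambda=M^{-1/3}\mathbb Z^3$, with dual lattice $\Gamma=M^{1/3}\mathbb Z^3$. A *body* is an origin-symmetric convex body. Let $\mathcal N(\Gamma',Z)$ be the number of nonzero vectors of a lattice $\Gamma'$ in $Z$. We say that $\Gamma'$ *misses* $Z$ if this number is zero, and *meets* $Z$ otherwise. For a unit vector $\nu$, put
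$$C_\nu(\rho,\ell)=\{\xi:\operatorname{dist}(\xi,\mathbb R\nu)\le\rho,\ |\xi\cdot\nu|\le\ell\}.$$

The first lemma involves only powers of $\log K$, however large $M$ is.

**Lemma 1.** Let $2\le K\le w\le M$. Fix a unit vector $\nu$ and a list of at most five directions. There is a family $\mathcal Z$ of $O(\log^8K)$ bodies satisfying
$$C_\nu(1,M/w)\subset Z\subset O(K)\,C_\nu(1,M/w)$$
with the following property. Let $E$ be an intersection of open or closed half-spaces normal to the listed directions, with diameter $O(1)$ and width $O(w/M)$ in direction $\nu$. Then, for every rotation $R$ and every vector $u$,
$$\big|\#((R\Lambda+u)\cap E)-M|E|\big|\lesssim\frac wK+\sum_{Z\in\mathcal Z}\frac M{|Z|}\,\mathcal N(R\Gamma,Z).$$

*Proof.* Let $L$ stretch the direction $\nu$ by the factor $M/w$. Then $LE$ has diameter $O(1)$, and $LR\Lambda$ has density $w$. Write $LE$ as an intersection of at most eight slabs $\{x\cdot v_j\in I_j\}$ with $|I_j|\lesssim1$. Here the $v_j$ are unit vectors independent of $E$, and $v_1,v_2,v_3$ is an orthonormal basis with $v_3=\nu$.

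Selberg's functions [10] satisfy $S_j^-\le1_{I_j}\le S_j^+$ and $\int|S_j^\pm-1_{I_j}|=1/K$, and their Fourier transforms are supported in $[-K,K]$. Moreover,
$$|S_j^\pm(t)|\lesssim(1+\operatorname{dist}(t,I_j))^{-2},\qquad|\widehat{S_j^\pm}(s)|\lesssim(1+|s|)^{-1}.$$
Evaluating $S_j^\pm$ at $x\cdot v_j$, put
$$F^+=\prod_jS_j^+,\qquad F^-=F^+-\sum_j(S_j^+-S_j^-)\prod_{l\ne j}S_l^+.$$
Telescoping the product shows that $F^-\le1_{LE}\le F^+$. Each $v_j$ has determinant at least $1/\sqrt3$ in absolute value with some two of $v_1,v_2,v_3$. Integrating in those three coordinates, and bounding the other factors by $O(1)$, gives $\int(F^+-F^-)\lesssim1/K$.

The Fourier transform of each product is a convolution of measures on the lines $\mathbb Rv_j$. The $j$-th measure is bounded by a constant times the sum, over powers of two $1\le s_j\le2K$, of the uniform probability measures on $[-s_j,s_j]v_j$. For fixed $(s_j)$, the convolution of these probability measures is supported on the zonotope $Z'=\sum_j[-s_j,s_j]v_j$. Its density is at most the reciprocal of the largest volume spanned by three of the segments. Since $|Z'|$ is the sum of those volumes, the density is $O(1/|Z'|)$. Hence
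$$|\widehat{F^\pm}|\lesssim\sum_{Z'}1_{Z'}/|Z'|.$$
Now apply Poisson summation to $F^\pm$. The dual lattice is $L^{-1}R\Gamma$, and the bodies $Z=LZ'$ satisfy $w/|Z'|=M/|Z|$. ∎

For $1\le\Omega\le M$ define
$$Z_\Omega(\nu)=C_\nu(\Omega^{0.3},M\Omega^{-0.7}).$$
Its volume is $2\pi M\Omega^{-0.1}$, and
$$Z_\Omega(\nu)\subset2Z_\Omega(\nu')\quad\text{if }|\nu-\nu'|\le\Omega/M.\tag{4}$$

**Lemma 2.** Let $Z$ be a body.

(a) If $R$ is Haar distributed on $SO(3)$, then $\mathbb E\,\mathcal N(R\Gamma,Z)\lesssim|Z|/M$.

(b) Let $\Gamma'$ have covolume $M$ and miss $Z_\Omega(\nu)$. Suppose $Z$ lies within distance $K\le\Omega^{0.3}/2$ of $\mathbb R\nu$. If $R$ is uniform among the rotations by angle at most $\Omega/(2M)$, then
$$\mathbb E\,\mathcal N(R\Gamma',Z)\lesssim|Z|/M+K^2\Omega^{-0.4}.$$

*Proof.* Let $\varrho$ be the radial function of $Z$, so that $\int_{S^2}\varrho^3=3|Z|$. Part (a) follows because $\Gamma$ has $O(t^3/M)$ nonzero vectors of length at most $t$, for every $t>0$.

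For (b), put $\ell=M\Omega^{-0.7}$. A nonzero $\xi\in\Gamma'$ that can be rotated into $Z$ satisfies
$$\operatorname{dist}(\xi,\mathbb R\nu)\le\tfrac12\Omega^{0.3}(1+|\xi|/\ell).$$
Since $\xi\notin Z_\Omega(\nu)$, it follows that $|\xi|>\ell$ and $\xi\in(|\xi|/\ell)Z_\Omega(\nu)$.

All successive minima of $\Gamma'$ with respect to $Z_\Omega(\nu)$ exceed $1$. By Minkowski's second theorem they are therefore $O(\Omega^{0.1})$, so $\Gamma'$ has a fundamental domain inside $O(\Omega^{0.1})Z_\Omega(\nu)$. By comparing volumes, the number $n(t)$ of such vectors $\xi$ of length at most $t$ satisfies
$$n(t)\lesssim1_{t>\ell}\,(t/\ell+\Omega^{0.1})^3\,\Omega^{-0.1}\lesssim t^3\Omega^2/M^3+\Omega^{0.2}1_{t>\ell}.$$
The direction of $R\xi$ has density $O(M^2/\Omega^2)$ on $S^2$. The expectation is thus $O\big(M^2\Omega^{-2}\int_{S^2}n(\varrho)\big)$. The set $\{\varrho>\ell\}$ has measure $O(K^2/\ell^2)$, and (b) follows. ∎

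## 4. Proof of Theorem 1

### 4.1 The construction

For a power of two $b$, a *$b$-block* is a cube $b(n+[0,1)^3)$ with $n\in\mathbb Z^3$. Put
$$a_i=2^{2^i},\qquad\Omega_i=a_i^{256}\qquad(i\ge0).$$
Let $m$ be the least index with $\Omega_m>M$, so that $a_m\le M^{1/128}$. Make the following choices independently.

- For $i<m$, each $a_i$-block gets a uniform rotation by angle at most $\Omega_i/(2M)$.
- Each $a_m$-block gets a Haar distributed rotation.
- Each cell $Q$ gets a translation $u_Q$, uniform modulo $\Lambda$.

Let $R_0,\dots,R_m$ be the rotations of the blocks containing $Q$, and define
$$P\cap Q=R_0R_1\cdots R_m(\Lambda+u_Q)\cap Q.$$
Write $\Gamma_Q^i=R_i\cdots R_m\Gamma$ and $\Gamma_Q^{m+1}=\Gamma$. The lattice $\Gamma_Q^i$ is constant on $a_i$-blocks. For $i\le j<m$, the product $R_i\cdots R_j$ has angle at most $\Omega_j/M$.

Given all the rotations, the variables $D(E_Q)$ for fixed sets $E_Q\subset Q$ are independent and have mean zero. For convex $E\subset Q$, only $O(M^{2/3})$ fundamental cubes of the lattice meet $\partial E$, so
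$$|D(E)|\lesssim M^{2/3}.\tag{5}$$

We will show that $\sup_f|D(A_f)|\lesssim M^2$ with probability $1-o(1)$.

### 4.2 Sketches of a concave function

Let $1\le r\le M$. Partition the $y$-plane into squares of side $r$, and the plane of gradients into squares of side $r/M$. Let $G_r(f)$ be the set of products of such squares that meet
$$\{(y,\nabla f(y)):y\in[-10M,10M]^2\}.$$
The *$r$-sketch* of $f$ is the pair $(G_r(f),\tilde f)$, where $\tilde f\in\mathcal F_h$ is a nearest net element and $h=\min(1,r^2/M)$.

The *layer* of the sketch consists of the cells with $|z_Q-\tilde f(y_Q)|\le31$. It contains every cell near $f$. For $1\le b\le b'$, the layer cells whose shadows meet a square of side $b'$ lie in $O((b'/b)^2)$ $b$-blocks. We use this fact repeatedly.

**Lemma 3.** (a) The number of $r$-sketches is $\exp(O(M^2/r^2+M))$.

(b) Let $b\le r\le\delta\le M$. From the sketch alone one can assign a set $V(B)\supset\nabla f(\bar B)$ to each $b$-block $B$ meeting the layer, with the following property. Call $B$ *flat* if $\operatorname{diam}V(B)\le\delta/M$, and *bent* otherwise. Let $V'(B)$ be the set of points of $(\delta/M)\mathbb Z^2$ within $2\delta/M$ of $V(B)$. Then
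$$\sum_{B\text{ bent}}\#V'(B)\lesssim\frac r\delta\cdot\frac{M^2}{b^2}.$$

(c) $\sum_{Q\text{ near}}\kappa_Q\lesssim M$.

*Proof.* We use Minty's parametrization. For $v=\nabla f(y)$ and $v'=\nabla f(y')$, concavity gives
$$|y-y'|^2+M^2|v-v'|^2\le|(y-Mv)-(y'-Mv')|^2.$$
The points $y-Mv$ lie in a square of side $O(M)$. Cutting it into squares of side $r$ shows that $\#G_r(f)\lesssim M^2/r^2$.

The set $G_r(f)$ is connected in the adjacency graph of the $O((M/r)^4)$ possible boxes, and this graph has bounded degree. In such a graph, $e^{O(n)}$ connected sets of size $n$ contain a given vertex. With (1), this proves (a).

Let $V(B)$ be the union of the gradient squares that occur in $G_r(f)$ over the nine $r$-squares around the shadow of the centre of $B$. This set is connected and contains $\nabla f(\bar B)$. If it consists of $n(B)$ squares, then
$$\sum_Bn(B)\lesssim(r/b)^2\,\#G_r(f)\lesssim M^2/b^2.$$
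Taking $b=r=1$ gives (c), since $\kappa_Q\lesssim n(Q)/M$.

For a bent block, take a maximal $\delta/M$-separated subset of $V(B)$. Its size is $\gtrsim\#V'(B)$. By connectedness, the disc of radius $\delta/(3M)$ about each of its points meets $\gtrsim\delta/r$ of the squares. Each square meets $O(1)$ of these discs. So $\#V'(B)\lesssim n(B)r/\delta$, which proves (b). ∎

### 4.3 Resonance is rare along every convex surface

Let $\nu(v)=(-v,1)/\sqrt{1+|v|^2}$, a $1$-Lipschitz function of $v$, and let $\nu_Q=\nu(\nabla f(y_Q))$. For $i<m$, call $Q$ *$i$-resonant* for $f$ if $\Gamma_Q^{i+1}$ meets $2Z_{\Omega_i}(\nu_Q)$. Let $\rho_i(f)$ be the number of near cells that are $i$-resonant, and put $\rho_m(f)=0$.

**Lemma 4.** With probability $1-o(1)$, $\rho_i(f)\lesssim M^2\Omega_i^{-0.1}$ for all $f$ and $i$.

*Proof.* Fix $i<m$ and write $\Omega=\Omega_i$. Condition on the rotations of index greater than $i+1$. Use Lemma 3 with
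$$b=a_{i+1}=\Omega^{1/128},\qquad r=\Omega^{1/2},\qquad\delta=\Omega,$$
and fix a sketch. The bent blocks contain $O(M^2\Omega^{-1/2})$ layer cells.

For each flat block $B$, choose $\nu_B\in\nu(V(B))$. For every $f$ with this sketch and every $Q\subset B$, we have $|\nu_B-\nu_Q|\le\Omega/M$. If $i+1<m$ and $\Gamma_B^{i+2}$ meets $Z_{\Omega^2}(\nu_B)$, then by (4) every cell of $B$ is $(i+1)$-resonant. Set these blocks aside.

For each remaining flat block, let $U_B$ be the indicator that $\Gamma_B^{i+1}$ meets $4Z_\Omega(\nu_B)$. By (4), $B$ contains no $i$-resonant cell unless $U_B=1$. The $U_B$ are independent. Lemma 2(b) with parameter $\Omega^2$, or Lemma 2(a) if $i+1=m$, gives
$$\mathbb EU_B\lesssim\Omega^{-0.1}+\Omega^{0.6}\Omega^{-0.8}\lesssim\Omega^{-0.1}.$$
Apply (3) and take a union bound over sketches. With probability at least $1-e^{-M}$, every $f$ satisfies
$$\rho_i(f)-\rho_{i+1}(f)\lesssim M^2\Omega^{-0.1}+b^2(M^2/\Omega+M)\lesssim M^2\Omega^{-0.1}.$$
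Sum these inequalities from $i$ to $m-1$. ∎

### 4.4 A chain of planes

Fix a sign in (2). A *level* is a power of two $T\in[T_0,T_1]$. Here $T_0$ is a sufficiently large absolute constant, and $T_1$ is the largest power of two with $T_1^{10}\le M$. Write $w=T^{10}$.

For each $f$ and each level, choose affine functions $\lambda_Q^T$ with the following properties.

1. The gradient lies in $(T^9/M)\mathbb Z^2$, within $2T^9/M$ of $\nabla f(y_Q)$. The constant term lies in $M^{-1}\mathbb Z$.
2. On $\bar Q$ we have $w/M\le\pm(\lambda_Q^T-\lambda_Q^\pm)\le20w/M$.
3. If $B$ is a $T$-block with $\operatorname{diam}\nabla f(\bar B)\le T^9/M$, then $\lambda_Q^T$ is the same function for all $Q\subset B$.

To obtain them, start from the tangent function at the shadow of the centre of $B$ in case 3, and from $\lambda_Q^\pm$ otherwise. Round the gradient, keeping the value at the shadow of the centre of $B$ or $Q$, respectively. The result is within $3w/M$ of $\lambda_Q^\pm$ on $\bar Q$. Add $\pm10w/M$ and round the constant term.

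To end the chain, take $\tilde f\in\mathcal F_1$ from the $T_1^7$-sketch of $f$. Put $\lambda_Q^{2T_1}=+\infty$ if $z_Q\le\tilde f(y_Q)$, and $\lambda_Q^{2T_1}=-\infty$ otherwise. Define
$$Y_Q^T=\pm\big(D_Q(\lambda_Q^T)-D_Q(\lambda_Q^{2T})\big).$$
This vanishes unless $Q$ is near $f$. For $T<T_1$, property 2 gives $Y_Q^T=-D(E)\le M|E|$, where $E$ is the convex part of $Q$ between the two planes. Together with (5), this gives the one-sided bound
$$Y_Q^T\le C\min(w,M^{2/3})\qquad(T_0\le T\le T_1).\tag{6}$$
By (2), Lemma 3(c) and property 2 at level $T_0$,
$$\pm D(A_f)\le O(M^2)+\sum_T\sum_QY_Q^T+\Big|\sum_{Q:\,z_Q\le\tilde f(y_Q)}D(Q)\Big|.\tag{7}$$

### 4.5 A power saving at each level

**Lemma 5.** With probability $1-o(1)$, we have $\sum_QY_Q^T\le CM^2T^{-1/600}$ for all $f$ and all levels $T$.

*Proof.* Fix $T$. Use Lemma 3 with $b=2T$, $r=T^7$ and $\delta=T^9$. We need two indices.

- Let $i$ be the least index with $\Omega_i>\sqrt T$. Then $i\ge1$, and $a=a_i$ satisfies $T^{1/512}\le a\le T$.
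- Let $k\le m$ be the largest index with $a_k\le2T$. Then $k\ge i$. If $k<m$, then $\Omega_k\ge T^{128}$.

Condition on the rotations of index greater than $k$. The lattice $\Gamma^{k+1}$ is constant on each $2T$-block, and different $2T$-blocks are now independent.

Fix a sketch, and let $B$ be a $2T$-block meeting its layer. A *candidate* for $B$ is a pair $(v,v')$ of points of $(\delta/M)\mathbb Z^2$ with $v\in V'(B)$ and $|v-v'|\le2000\delta/M$. There are $O(\#V'(B))$ candidates, and $O(1)$ if $B$ is flat. For $Q\subset B$, the gradients of $\lambda_Q^T$ and $\lambda_Q^{2T}$ form a candidate. At the top level we take $v'=v$.

*Step 1: a bound for one cell.* Given a candidate, apply Lemma 1 with $K=w/\sqrt T$ and $\nu=\nu(v)$. The listed directions are $\nu(v)$, $\nu(v')$ and the three axes of the cube. The lemma applies at the top level too, because there $w\asymp M$.

Each resulting body $Z$ contains the unit ball and has diameter $O(M/\sqrt T)$. The rotation $R_0\cdots R_{i-1}$ has angle at most $\sqrt T/M$, so it moves the points of $Z$ by $O(1)$. Hence $\mathcal N(\Gamma_Q^0,Z)\le\mathcal N(\Gamma_Q^i,CZ)$ for a constant $C$. Whenever $(v,v')$ is the pair of gradients at $Q$, we obtain
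$$|Y_Q^T|\le C\big(\sqrt T+\Phi_Q(v,v')\big),\qquad\Phi_Q(v,v')=\sum_{Z\in\mathcal Z}\frac M{|Z|}\,\mathcal N(\Gamma_Q^i,CZ).\tag{8}$$
The quantity $\Phi_Q(v,v')$ is constant on $a$-blocks and does not depend on the translations.

*Step 2: the mean of $\Phi_Q$.* Call a candidate *safe* if $k=m$, or if $\Gamma_B^{k+1}$ misses $Z_{\Omega_k}(\nu)$ whenever $|\nu-\nu(v)|\le\Omega_k/(2M)$. By (4), if the candidate is unsafe and $|v-\nabla f(y_Q)|\le3\delta/M$, then $Q$ is $k$-resonant.

We claim that for a safe candidate,
$$\mathbb E\,\Phi_Q(v,v')\lesssim\log^8T.\tag{9}$$
Condition also on $S=R_i\cdots R_{k-1}$, so that
$$\mathcal N(\Gamma_Q^i,CZ)=\mathcal N(R_k\Gamma_B^{k+1},S^{-1}CZ).$$
If $k=m$, use Lemma 2(a). Otherwise $S$ has angle at most $\Omega_k/(2M)$, and $S^{-1}CZ$ lies within $O(w)$ of the line spanned by $S^{-1}\nu(v)$. By safety, Lemma 2(b) applies. Its second term is harmless because $w^2\Omega_k^{-0.4}\le1/w\lesssim|Z|/M$. This proves (9).

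*Step 3: flat blocks.* If a flat block $B$ has an unsafe candidate, then all its cells are $k$-resonant, and we put $W_B=0$. Otherwise let $W_B$ be the maximum of $|\sum_{Q\subset B}Y_Q^T|$ over all $f$ with the given sketch.

This is a maximum of only $T^{O(1)}$ sums. Indeed, by property 3, at most nine affine functions are involved. Each has $O(1)$ possible gradients. Given the gradient, it has $O(w+r^2)$ possible constant terms, by properties 1 and 2 and the bound $|f-\tilde f|\le r^2/M$. At the top level, $\lambda_Q^{2T}$ is determined by the sketch.

Let $\Psi_Q$ be the sum of $\Phi_Q$ over the $O(1)$ candidates. Given all the rotations, each of our sums has independent centred terms bounded as in (8). Hoeffding's maximal inequality bounds the conditional mean of $W_B$ by a constant times
$$\sqrt{\log T}\,\Big(\sum_Q(\sqrt T+\Psi_Q)^2\Big)^{1/2}\lesssim\sqrt{\log T}\,\Big(T^{3/2}+a\sum_{B'}\Psi_{B'}\Big).$$
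Here $Q$ runs over the layer cells in $B$, and $B'$ runs over the $O(T^2/a^2)$ $a$-blocks that contain them. Each $B'$ contains $O(a^2)$ layer cells, all with the same value $\Psi_{B'}$. By (9),
$$\mathbb EW_B\lesssim T^2(T^{-1/2}+a^{-1})\log^9T\lesssim T^{2-1/600}.$$
There are $O(M^2/T^2)$ flat blocks.

*Step 4: bent blocks.* Let $W_B$ be the sum of the bound in (8) over all layer cells in $B$ and all safe candidates. By (9) and Lemma 3(b),
$$\sum_{B\text{ bent}}\mathbb EW_B\lesssim\frac r\delta M^2\sqrt T=M^2T^{-3/2}.$$

*Step 5: the union bound.* Put $\tau=C'T^2\min(w,M^{2/3})$ with $C'$ large, and let $U_B=\min(W_B,\tau)$. By (6), every $f$ with the given sketch satisfies
$$\sum_QY_Q^T\le\sum_BU_B+O(w\rho_k(f)).$$
The $U_B$ are independent. By (3) and Lemma 3(a), with probability at least $1-e^{-M}$, every sketch satisfies
$$\sum_BU_B\lesssim M^2T^{-1/600}+\tau(M^2T^{-14}+M).$$
The last term is $O(M^2T^{-2}+T^2M^{5/3})$, which is $O(M^2/T)$ because $T^{10}\le M$. Finally, Lemma 4 gives $w\rho_k(f)\lesssim M^2T^{10-12.8}$. There are $O(\log M)$ levels, so the lemma follows. ∎

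### 4.6 The interior cells

**Lemma 6.** With probability $1-o(1)$, every $g\in\mathcal F_1$ satisfies
$$\Big|\sum_{Q:\,z_Q\le g(y_Q)}D(Q)\Big|\lesssim M^{1.9}.$$

*Proof.* The rotation $R_0\cdots R_m$ is Haar distributed. Lemma 1 with $w=K=M$ and Lemma 2(a) give $\mathbb E|D(Q)|\lesssim\log^8M$. By (5), $\mathbb ED(Q)^2\lesssim M^{2/3}\log^8M$.

Different $a_m$-blocks are independent, and each contains at most $M^{3/128}$ cells. A fixed signed sum of $D(Q)$ over $n$ cells is therefore a sum of independent centred terms of size $O(M^{0.7})$, with total variance $O(nM^{0.7})$. By Bernstein's inequality it is $O(\sqrt{nM^{0.7}t}+M^{0.7}t)$ with probability at least $1-2e^{-t}$.

Approximate $g=g_1$ by $g_h\in\mathcal F_h$ for the powers of two $h\le M$. The sets of cells with centres below $g_h$ and below $g_{2h}$ differ in $O(hM^2)$ cells. By (1), there are $e^{O(M/h)}$ such pairs. Take $t=C(M/h+\log M)$. Then, with probability $1-o(1)$, all these differences are $O(M^{1.85}\log M)$, and so are the sums for the coarsest net. Summing over $h$ proves the lemma. ∎

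Insert Lemmas 5 and 6 into (7). The sum of $T^{-1/600}$ over powers of two converges, so $|D(A)|\lesssim M^2$ for all convex $A$.

In particular $\#P=M^4+O(M^2)$. After adding or deleting $O(M^2)$ points and rescaling, we have $NJ_3(N)\lesssim\sqrt N$ for $N=M^4$. Taking unions shows that $NJ_d(N)$ is subadditive. Since $N-\lfloor N^{1/4}\rfloor^4\lesssim N^{3/4}$, induction gives the bound for all $N$. The lower bound is Schmidt's. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Now let $d=2$, and let $\mu=p$ be a prime with $p\asymp M\log^2M$. For a residue $a$ modulo $p$, the lattice $\Lambda_a=\mathbb Z^2+\mathbb Z(1,a)/p$ has exactly $p$ points in each cell. Its dual is
$$\Gamma_a=\{k\in\mathbb Z^2:k_1+ak_2\equiv0\pmod p\}.$$
For a unit vector $\tau$, put
$$\Phi_a(\tau)=\sum_{k\text{ primitive in }\Gamma_a}\frac p{|k|}\min\Big(1,\frac p{|k|}\Big)\min\Big(1,\frac1{|k\cdot\tau|}\Big).$$

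**One cell.** If $E$ is the part of a cell on one side of a line with direction $\tau$, then
$$\big|\#(\Lambda_a\cap E)-p|E|\big|\lesssim1+\Phi_a(\tau)+\Phi_a(e_1)+\Phi_a(e_2).\tag{10}$$
To see this, move the five lines defining $E$ outwards or inwards by $1/p$, obtaining polygons $E^\pm$. Let $\phi$ be a standard mollifier of radius $1/p$. Then $1_{E^-}*\phi\le1_E\le1_{E^+}*\phi$, and the areas differ by $O(1/p)$.

Apply Poisson summation and group together the multiples of each primitive $k$. They contribute $p\int_{E^\pm}g_k'(k\cdot x)\,dx$, where
$$g_k(t)=\sum_{n\ne0}\hat\phi(nk)\frac{e^{-2\pi int}}{-2\pi in}.$$
This is a sawtooth function convolved with a probability measure, so $|g_k|\lesssim1$. Also $|g_k|\lesssim p/|k|$, since $|\hat\phi(\xi)|\lesssim p/|\xi|$. The function $g_k$ is periodic with mean zero. By the divergence theorem, an edge with direction $\tau'$ therefore contributes $O\big(p|k|^{-1}\|g_k\|_\infty\min(1,|k\cdot\tau'|^{-1})\big)$. This proves (10).

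For powers of two $L,h\ge1$ with $Lh\le p$, let $\chi_{L,h}(a,\tau)$ be the indicator that $\Gamma_a$ has a vector with $0<|k|<L$ and $|k\cdot\tau|\le h$. We claim that
$$\Phi_a(\tau)\lesssim\log^2p+\sum_{L,h}\frac p{Lh}\,\chi_{L,h}(a,\tau).\tag{11}$$
Nonparallel vectors of $\Gamma_a$ span area at least $p$. Hence a shell $L/2\le|k|<L$ contains $O(1+tL/p)$ primitive vectors with $|k\cdot\tau|\le t$. Those with $|k\cdot\tau|>p/(2L)$ contribute $O(\min(1,p/L)\log2L)$, and the sum of this over $L$ is $O(\log^2p)$. Only $O(1)$ vectors remain in each shell. They contribute $O(p/L)$ if $L>p$, and they are covered by the sum in (11) if $L\le p$.

**The construction.** An integer vector with $0<|k|<p$ lies in at most one $\Gamma_a$. So, for uniform $a$ and a fixed arc of directions of length $h/L$,
$$\mathbb P\big(\chi_{L,h}(a,\tau)=1\text{ for some }\tau\text{ in the arc}\big)\lesssim Lh/p.\tag{12}$$
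In particular $\mathbb E\Phi_a(\tau)\lesssim\log^2p$. For suitable constants $C$ and $c$, at least half of all $a$ therefore have the following two properties: $\Phi_a(e_1)+\Phi_a(e_2)\le C\log^2p$, and $\Gamma_a$ has no nonzero vector shorter than $c\sqrt p$.

Choose $a_Q$ independently and uniformly among these values, and put $P\cap Q=\Lambda_{a_Q}\cap Q$. Estimate (12) still holds, and only $L\ge c\sqrt p$ contributes to (11).

**All convex curves.** Fix $\tilde f\in\mathcal F_1$, and order the $O(M)$ cells with $|z_Q-\tilde f(y_Q)|\le31$ by $y_Q$. For every $f\in\mathcal F$, the tangent direction $\tau_Q$ at $y_Q$ turns monotonically in this order. Fix $L$ and $h$, and divide the directions into $O(L/h)$ arcs of length at most $h/L$.

We use the standard first-moment argument for increasing subsequences, choosing $n$ cells and a monotone sequence of $n$ arcs. The probability that some $f$ has $\chi_{L,h}(a_Q,\tau_Q)=1$ in $n$ of these cells is at most
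$$\binom{O(M)}n\binom{n+O(L/h)}n\Big(\frac{CLh}p\Big)^n\le\Big(\frac{C'MLh}{pn}+\frac{C'ML^2}{pn^2}\Big)^n.$$
This is at most $e^{-n}$ for
$$n=\Big\lceil C''\big(MLh/p+L\sqrt{M/p}+\sqrt M\big)\Big\rceil.$$
By (1), a large $C''$ allows a union bound over $\tilde f$, $L$ and $h$. Then (11) gives, for every $f$,
$$\sum_{Q\text{ near}}\Phi_{a_Q}(\tau_Q)\lesssim M\log^2p+\sqrt{Mp}\,\log p\lesssim M\log^2M.$$
Cells that are not near $f$ contribute nothing to (2). Also $\sum_{Q\text{ near}}\kappa_Q\lesssim1$, because $f'$ is bounded and monotone and the shadows have bounded overlap. By (2) and (10), $|D(A)|\lesssim M\log^2M$ for all convex $A$.

For general $N$, choose a prime $p\asymp N^{1/3}\log^{4/3}N$ and put $M=\lfloor\sqrt{N/p}\rfloor$. Then $p\asymp M\log^2M$ and $N-pM^2\lesssim N^{3/4}$. Subadditivity and induction finish the proof. ∎

## 6. Proof of Theorem 3

Put $k=d-1$ and
$$\Delta(P,\psi)=\sup_{t\in[0,1]^k}\Big|\#\{(x,u)\in P:x\in[0,t),\ u\le\psi(x)\}-N\int_{[0,t)}\psi\Big|.$$
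As in [11], the triangle inequality gives $D^*(P,\psi)\le2\Delta(P,\psi)/(N\int\psi)$.

**A tilted grid.** For real $n\ge1$, put $m=\lfloor n^{1/(k+2)}\rfloor$, $K=\lfloor n/m^k\rfloor$ and $\theta=1/(2k)$. Define
$$G_n=\{(y+\theta u\mathbf 1,u):y\in m^{-1}\mathbb Z^k,\ u\in K^{-1}\mathbb Z\}\cap[0,1)^d.$$
This set has $m^kK=n-O(m^k)$ points, and $K\lesssim m^2$.

Suppose first that $\psi$ extends to a concave function on $\mathbb R^k$ that is $1$-Lipschitz in each variable. The condition $u\le\psi(y+\theta u\mathbf 1)$ is then equivalent to $u\le h(y)$, where $h$ is concave and $O(1)$-Lipschitz. The line indexed by $y$ meets the accepted region over $[0,t)$ in an interval of $u$-length $g_+(y)$, where
$$g(y)=\min\Big(1,\,h(y),\,\min_i\frac{t_i-y_i}\theta\Big)-\max\Big(0,\,\max_i\frac{-y_i}\theta\Big).$$
The region has volume $\int g_+$ and contains $K\sum_yg_+(y)+O(m^k)$ points. The function $g_+=g-\min(g,0)$ vanishes outside $[-1,1]^k$ and is a difference of two concave $O(1)$-Lipschitz functions.

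For any such concave function $\varphi$, the value $\varphi(y)$ exceeds the mean of $\varphi$ over the cube of side $1/m$ centred at $y$. By concavity, the excess is at most
$$\sum_i\big(2\varphi(y)-\varphi(y+ke_i/m)-\varphi(y-ke_i/m)\big).$$
These terms telescope to $O(1/m)$ along each grid line in $[-1,1]^k$. Hence
$$\sum_yg_+(y)=m^k\int g_++O(m^{k-2}).$$
So the number of points in the region differs from $n$ times its volume by $O(n^{k/(k+2)})$.

**The explicit driver.** Partition $(0,1)$ into the intervals $[2^{-j-1},2^{-j})$ and $[1-2^{-j},1-2^{-j-1})$, $j\ge1$. For each product $R$ of $k$ such intervals with $N|R|\ge1$, place the rescaled copy of $G_{N|R|}$ in $R\times[0,1)$. Then add points at the origin until there are $N$ points.

Every supergradient of a concave $\psi:[0,1]^k\to[0,1]$ at an interior point $x$ has $i$-th coordinate at most $1/\min(x_i,1-x_i)$ in absolute value. After rescaling $R$ to the unit cube, the infimum of the supporting affine functions at points of $R$ is therefore an extension of the kind required above. Each omitted box causes an error of at most $N|R|<1$. Thus both the total error and the number of added points are at most a constant times
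$$\sum_R(N|R|)^{k/(k+2)}\lesssim N^{(d-1)/(d+1)}.$$
This proves the upper bound in (a).

**The lower bound.** We adapt the cap argument of [8, 11] to the normalized discrepancy. Let $\psi_0=1-|x|^2/(2k)$, so that $\int\psi_0=5/6$, and let $\eta=N^{-2/(d+1)}$. Hyperplanes cut $\asymp N\eta$ disjoint caps of volume $1/(2N)$ from the region under $\psi_0$, lying over balls in the half-cube $\{x_1>1/2\}$. Either at least half of the caps contain no driver point, or at least half contain a driver point. Remove the caps of the more common kind, obtaining a concave $\psi_1\ge1/2$.

Let $Nb_j$ be the number of points accepted for $\psi_j$, and let $\beta_j=\int\psi_j$. Then $\beta_0-\beta_1\asymp\eta$, and the ratio $(b_0-b_1)/(\beta_0-\beta_1)$ is either $0$ or at least $2$.

On $\{x_1<1/2\}$, the two densities have the same integral $\alpha$ and the same number $Na$ of accepted points. Suppose both discrepancies are at most $c\eta$. Then $a>0$ and $b_j=(a/\alpha)(\beta_j+O(c\eta))$. Therefore
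$$\frac{b_0-b_1}{\beta_0-\beta_1}=\frac{b_0}{\beta_0}(1+O(c)).$$
Since $0<b_0/\beta_0\le6/5$, this is a contradiction for small $c$.

**Smooth densities.** Let $K=\lfloor N^{1/3}\rfloor$ and $n=\lfloor N/K\rfloor$. Take Halton points $x_1,\dots,x_n\in[0,1)^k$ and independent uniform $u_i\in[0,1)$. The driver consists of the points $(x_i,(l+u_i)/K)$ for $0\le l<K$, together with $N-nK<K$ arbitrary points.

The numbers of points accepted above the different $x_i$ are independent. Each is within $1$ of its mean $K\psi(x_i)$. By the Koksma–Hlawka inequality, the sum of these means over $[0,t)$ is
$$N\int_{[0,t)}\psi+O_\psi(K\log^kN).$$
The anchored boxes cut out at most $(n+1)^k$ subsets of the $x_i$. By the Kolmogorov–Tikhomirov entropy bound, the densities of $C^r$ norm at most $A$ are covered by $\exp(O_{r,A}(N^{k/r}))$ brackets of uniform width $1/N$. Hoeffding's inequality and monotonicity in $\psi$ give
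$$\Delta(P,\psi)\lesssim_{r,A}N^{1/3+k/(2r)}$$
for all these densities, with probability at least $1-N^{-2}$. Applying the Borel–Cantelli lemma for all integers $r\ge k$ and $A\ge1$ proves (b). ∎

## References

1. J. Beck, On the discrepancy of convex plane sets, *Monatsh. Math.* 105 (1988), 91–106.
2. J. Beck and W. W. L. Chen, Irregularities of point distribution relative to half-planes I, *Mathematika* 40 (1993), 102–126.
3. E. M. Bronshtein, ε-entropy of convex sets and functions, *Siberian Math. J.* 17 (1976), 393–398.
4. J. Dick, Applications of geometric discrepancy in numerical analysis and statistics, arXiv:1311.3830.
5. R. M. Dudley, Empirical and Poisson processes on classes of sets or functions too large for central limit theorems, *Z. Wahrsch. Verw. Gebiete* 61 (1982), 355–368.
6. G. Kur, Y. Dagan and A. Rakhlin, Optimality of maximum likelihood for log-concave density estimation and bounded convex regression, arXiv:1903.05315.
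7. F. Pillichshammer and M. Sonnleitner, A note on isotropic discrepancy and spectral test of lattice point sets, arXiv:1907.06435.
8. W. M. Schmidt, Irregularities of distribution IX, *Acta Arith.* 27 (1975), 385–396.
9. W. Stute, Convergence rates for the isotrope discrepancy, *Ann. Probab.* 5 (1977), 707–723.
10. J. D. Vaaler, Some extremal functions in Fourier analysis, *Bull. Amer. Math. Soc.* 12 (1985), 183–216.
11. H. Zhu and J. Dick, Discrepancy bounds for deterministic acceptance-rejection samplers, arXiv:1307.1185.
12. H. Zhu and J. Dick, Discrepancy estimates for acceptance-rejection samplers using stratified inputs, arXiv:1408.1742.
13. H. Zhu and J. Dick, A discrepancy bound for deterministic acceptance-rejection samplers beyond $N^{-1/2}$ in dimension 1, arXiv:1510.05351.
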